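\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{krule}{Reduction Rule}
\newtheorem{brule}{Branching Rule}

\newcommand{\val}{\text{\normalfont val}}
\newcommand{\nkq}{$(\nu(\Phi)+k)$-\textsc{QSAT}}

\begin{document}

\title{Satisfying quantified formulas beyond the number of\\ existential variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi$ be a quantified Boolean formula in prenex CNF with $n$ variables and $m$ clauses. Let $\nu(\Phi)$ be the size of a largest matching between the existential variables and the clauses in which they occur. The existential player can always get $\nu(\Phi)$ clauses satisfied. Our main result is that, for every fixed $k$, one can decide in polynomial time whether this player can get $\nu(\Phi)+k$ clauses satisfied. The running time is $(n+m)^{O(k4^k)}$, and the quantifier prefix is arbitrary. Formulas without universal variables were treated by Crowston, Gutin, Jones, Raman, Saurabh and Yeo (2012).

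The maximum deficiency of $\Phi$ is $m-\nu(\Phi)$. It follows that quantified formulas of bounded maximum deficiency can be evaluated in polynomial time, and that minimal false formulas of bounded deficiency can be recognized in polynomial time. This settles questions left open by Kleine B\"uning and Zhao (2006, 2008), who solved deficiency one and placed the two problems in NP and $D^P$ for larger fixed deficiency.

The proof rests on a separator lemma: a CNF formula of deficiency $d$ without autarkies has a balanced separator of order $O(d)$ for any prescribed set of $6d+2$ variables. We also show that the degree of the polynomial must grow with $k$ unless FPT $=$ W[1]. This holds for evaluation and for minimal falsity, already with prefix $\exists\forall\exists$. With prefix $\forall\exists$ the problems are fixed-parameter tractable.
\end{abstract}

\section{Introduction}

This paper concerns {\sc MaxSat} for quantified Boolean formulas. A \emph{quantified formula} has the form $\Phi=Q_1v_1\cdots Q_nv_n\,F$, where $Q_i\in\{\exists,\forall\}$ and $F=\{c_1,\ldots,c_m\}$ is a multiset of clauses over $v_1,\ldots,v_n$. Empty clauses are allowed, but complementary literals within a clause are not. We write $X$ for the set of existential variables. Two players give values to the variables in the order of the prefix. The existential player sets the variables in $X$ and tries to maximize the number of satisfied clauses. The universal player sets the others and tries to minimize it. The outcome under optimal play is denoted by $\val(\Phi)$. Thus $\Phi$ is true exactly when $\val(\Phi)=m$, which is PSPACE-complete to decide \cite{SM73}.

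Join each $x\in X$ to the clauses that contain $x$ or $\bar x$, and let $\nu(\Phi)$ be the size of a maximum matching in the resulting bipartite graph. The existential player can use every matched variable to satisfy its own clause, so $\val(\Phi)\ge\nu(\Phi)$. We ask how hard it is to do better.

\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
\nkq

\emph{Instance}: A quantified formula $\Phi$ and an integer $\alpha$.

\emph{Parameter}: $k=\alpha-\nu(\Phi)$.

\emph{Question}: Is $\val(\Phi)\ge\alpha$?
\end{minipage}~}
\end{center}

Parameterization above a guaranteed value goes back to Mahajan and Raman \cite{MR99}. When all variables are existential, the problem above is the problem $(\nu(F)+k)$-\textsc{SAT} of Crowston {\em et al.}~\cite{CGJRSY}. They proved it fixed-parameter tractable, with running time $2^{O(k)}(n+m)^{O(1)}$. Alferov {\em et al.}~\cite{ABB24} later lowered the exponential factor to $2.83^k$.

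Our main result (Theorem \ref{thm:main}) is an algorithm that solves \nkq{} in time $(n+m)^{O(k4^k)}$. It places no restriction on the number of universal variables, the number of alternations or the lengths of the clauses.

The \emph{maximum deficiency} of $\Phi$ is $\delta^*(\Phi)=m-\nu(\Phi)$. The \emph{deficiency} $\delta(\Phi)$ is $m$ minus the number of existential variables that occur in $F$. Deciding whether $\Phi$ is true is the case $k=\delta^*(\Phi)$ of our problem. For unquantified formulas this case is well understood. Kullmann \cite{Kul00} and Fleischner {\em et al.}~\cite{FKS02} proved a conjecture of Kleine B\"uning \cite{KB00} by recognizing minimal unsatisfiable formulas of fixed deficiency in polynomial time. Szeider \cite{Sze04} then showed that this problem is fixed-parameter tractable, and that so is satisfiability parameterized by $\delta^*$.

A quantified formula is \emph{minimal false} if it is false and becomes true on deleting any one clause. Kleine B\"uning and Zhao \cite{KZ06,KZ08} carried the study of deficiency over to quantified formulas. They proved that minimal falsity is PSPACE-complete, and they gave polynomial algorithms for minimal falsity when $\delta=1$ and for truth when $\delta^*=1$. For each larger fixed value they showed that truth is in NP and that minimal falsity is in $D^P$. Whether the two problems are polynomial was left open, and we know of no later solution. We prove that both are (Theorem \ref{thm:def}).

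Szeider's theorem, on the other hand, does not carry over. With prefix $\exists\forall\exists$, truth parameterized by $\delta^*$ is W[1]-hard, and so is the complement of minimal falsity parameterized by $\delta$ (Theorem \ref{thm:hard}). With prefix $\forall\exists$, \nkq{} is fixed-parameter tractable (Proposition \ref{prop:ae}).

The algorithms for unquantified formulas either guess a few variables and solve one matching problem, or eliminate variables by resolution and branch on those that remain. Neither approach is enough here. Resolving on a variable is unsound if universal variables follow it, and an inner variable cannot be given a single value. We first show that a winning strategy can be described by at most $2^k$ matchings that agree on the values of suitable variables. Finding such matchings is akin to finding disjoint paths in a digraph. What makes it tractable is a structural result (Theorem \ref{thm:dec}). A formula of deficiency $d$ either has an autarky, which can be removed, or can be split recursively into sets of variables each of which can be matched onto only $m^{O(d)}$ different sets of clauses. Dynamic programming then finds all the matchings together.

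Several ingredients have predecessors. That satisfying assignments may be chosen to contain a maximum matching is due to Fleischner {\em et al.}~\cite{FKS02}. That a true formula of bounded maximum deficiency has a strategy depending on boundedly many universal variables is due to Kleine B\"uning and Zhao \cite{KZ08}. Lemma \ref{lem:plan} combines and extends these two facts. Lemma \ref{lem:blocks} is in the spirit of the splitting of formulas of deficiency one by Davydov {\em et al.}~\cite{DDK98}. The passage from separators to a decomposition, and the dynamic programming, follow the work of Johnson {\em et al.}~\cite{JRST01} on directed treewidth; see Giannopoulou {\em et al.}~\cite{GKW24} for a version with perfect matchings. The main new step is Lemma \ref{lem:sep}, which obtains the separators from the absence of autarkies.

\paragraph{\bf Organization of the rest of the paper.} Section \ref{sec:prelim} fixes notation. Section \ref{sec:pre} gives two reduction rules and describes the formulas on which the second one fails. Section \ref{sec:branch} puts strategies into a normal form and reduces the problem to formulas of bounded deficiency. Section \ref{sec:alg} solves those. Section \ref{sec:complete} assembles the algorithm and derives its consequences, Section \ref{sec:hard} contains the lower bound, and Section \ref{sec:concl} lists open questions.

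\section{Additional Terminology, Notation and Preliminaries}
\label{sec:prelim}

\noindent{\bf Matchings.}
We use two standard facts about a bipartite graph with partite sets $V$ and $C$; see \cite{LP86}. The first is the defect form of Hall's theorem: a maximum matching leaves exactly $\max_{A\subseteq V}(|A|-|N(A)|)$ vertices of $V$ unsaturated. The second is that, for every matching, some maximum matching saturates all its end-vertices. For a matching $M$ saturating $A\subseteq V$, we write $M(A)$ for the set of partners of the vertices in $A$.

\medskip

\noindent{\bf CNF formulas.}
A CNF formula $G$ comes with a set $V(G)$ of variables, which need not all occur in it. Copies of a clause count as different clauses. For $A\subseteq V(G)$, let $N_G(A)$ be the set of clauses containing a variable of $A$. For a literal $\ell$, let $N_G(\ell)$ be the set of clauses containing $\ell$. The \emph{surplus} of $A$ is $\sigma_G(A)=|N_G(A)|-|A|$. We drop the subscript when $G$ is clear. For all sets $A$ and $B$ of variables,
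\begin{equation}\label{eq:sub}
\sigma(A)+\sigma(B)-\sigma(A\cup B)=|N(A)\cap N(B)|-|A\cap B|\ \ge\ \sigma(A\cap B).
\end{equation}
So $\sigma$ is submodular. Hence we can minimize it in polynomial time over all sets that contain some given variables and avoid some others, and we can find the smallest and the largest minimizer \cite{Sch00}.

Matchings of $G$ are matchings in its variable--clause incidence graph. To set a matched variable \emph{according to} a matching is to give it the value that satisfies its partner. The formula $G$ is \emph{variable-matched} if some matching saturates $V(G)$, or equivalently if all surpluses are nonnegative. To \emph{delete a variable} is to remove it from $V(G)$ and to remove its literals from all clauses. An \emph{autarky} is an assignment to a nonempty set $S\subseteq V(G)$ that satisfies every clause of $N(S)$.

\medskip

\noindent{\bf Quantified formulas.}
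For a quantified formula $\Phi$, let $F_\exists$ be the CNF formula with variable set $X$ obtained from $F$ by deleting the universal variables. Matchings, surpluses and autarkies of $\Phi$ are those of $F_\exists$. If $\Phi$ is variable-matched, then $\nu(\Phi)=|X|$ and $\delta(\Phi)=\delta^*(\Phi)=m-|X|$. A prefix such as $\exists\forall\exists$ consists of blocks of arbitrary length.

\medskip

\noindent{\bf Parameterized Complexity.}
A problem with parameter $k$ is \emph{fixed-parameter tractable} if instances of size $s$ can be decided in time $f(k)s^{O(1)}$ for a computable function $f$. If a W[1]-hard problem or its complement is fixed-parameter tractable, then FPT $=$ W[1]; see \cite{DF99}.

\section{Preprocessing Rules}
\label{sec:pre}

Let $(\Phi,\alpha)$ be an instance of \nkq. Whenever $k\le0$ we answer {\sc Yes}.

\begin{krule}\label{rule:aut}
Given an autarky on a set $S\subseteq X$, delete the variables of $S$ and the clauses of $N(S)$, and decrease $\alpha$ by $|N(S)|$.
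\end{krule}

\begin{lemma}\label{lem:aut}
Rule \ref{rule:aut} preserves the answer and increases neither $k$ nor $\delta^*$. If $\Phi$ is not variable-matched, then an autarky can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $\Phi'$ be the new formula. The variables of $S$ occur in no clause of $\Phi'$. The existential player can combine the autarky with an optimal strategy for $\Phi'$, and the universal player can follow an optimal strategy for $\Phi'$ and ignore $S$. So $\val(\Phi)=|N(S)|+\val(\Phi')$. Every edge at $S$ ends in $N(S)$, so $\nu(\Phi')\ge\nu(\Phi)-|N(S)|$. This gives the statements about $k$ and $\delta^*$.

Suppose that a maximum matching leaves $x\in X$ unsaturated. Let $S$ be the set of variables reachable from $x$ by alternating paths. There is no augmenting path, so every clause of $N(S)$ is matched to a variable of $S$. Setting $S\setminus\{x\}$ according to the matching, and $x$ arbitrarily, gives an autarky.
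\end{proof}

We may therefore assume that $\Phi$ is variable-matched. The simplest way to beat the matching bound is to let one variable satisfy two clauses.

\begin{definition}
Let $G$ be a variable-matched CNF formula. A \emph{doubling} of $G$ is a triple $(x,c,c')$ such that $c$ and $c'$ are distinct clauses containing the same literal of the variable $x$, and the formula obtained by deleting $x$, $c$ and $c'$ is variable-matched.
\end{definition}

We can find a doubling, if there is one, in polynomial time by trying all triples.

\begin{krule}\label{rule:double}
Starting from $F_\exists$, repeatedly find a doubling and delete its variable and its two clauses. If this can be done $k$ times, answer {\sc Yes}.
\end{krule}

The rule is valid, since the $k$ deleted variables can satisfy $2k$ clauses and the remaining $|X|-k$ variables can satisfy $|X|-k$ further ones. The next lemma describes what is left when the process stops early.

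\begin{lemma}\label{lem:blocks}
Let $G$ be a variable-matched CNF formula without doublings, let $V=V(G)$, and let $T$ be the union of all sets of surplus $0$. Let $G^*$ be obtained from $G$ by deleting the variables of $T$ and the clauses of $N(T)$.
\begin{description}
\item[(a)] We have $\sigma(T)=0$, and every connected component of the incidence graph of $G^*$ has exactly one more clause than it has variables.
\item[(b)] There is a chain $T=Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_s=V$ of sets of surplus at most $\sigma(V)$ with the following property. For each $j\ge1$ we have $Y_j=Y_{j-1}\cup\{x\}\cup A\cup A'$, where $x\notin A\cup A'$ and each of $A$, $A'$ and $\{x\}\cup A\cup A'$ has surplus at most $1$.
\end{description}
\end{lemma}
\begin{proof}
Fix a variable $x$ and let $P$ be the set of clauses containing the positive literal $x$. Let $t$ be the size of a maximum matching between $V\setminus\{x\}$ and the clauses outside $P$. Some matching of $V\setminus\{x\}$ into all the clauses saturates $V\setminus\{x\}$ and covers $t$ clauses outside $P$. It covers at most $|V|-1-t$ clauses of $P$. As there is no doubling, it misses at most one clause of $P$. Hence $|V|-1-t\ge|P|-1$. By the defect form of Hall's theorem, some $A\subseteq V\setminus\{x\}$ has $|N(A)\setminus P|\le|A|-|P|+1$, that is,
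\[
|N(A)\cup P|\le|A|+1 .
\]
In the same way, for the set $P'$ of clauses containing $\bar x$ there is $A'\subseteq V\setminus\{x\}$ with $|N(A')\cup P'|\le|A'|+1$. Both $A$ and $A'$ have surplus at most $1$. Put $A_x=\{x\}\cup A\cup A'$. The sets $N(A)\cup P$ and $N(A')\cup P'$ share at least $|N(A\cap A')|\ge|A\cap A'|$ clauses, and their union is $N(A_x)$. So $|N(A_x)|\le|A\cup A'|+2$, which says that $\sigma(A_x)\le1$.

By \eqref{eq:sub}, a union of sets of surplus $0$ has surplus $0$. So $\sigma(T)=0$. Write $\sigma^*$ for the surplus in $G^*$. For $L\subseteq V\setminus T$ we have $\sigma^*(L)=\sigma(L\cup T)$, and this is at least $1$ if $L\ne\emptyset$. For $x\notin T$ put $L_x=A_x\setminus T$. By \eqref{eq:sub} we have $\sigma(A_x\cup T)\le1$, so $\sigma^*(L_x)=1$. Since $\sigma^*$ is additive over the components of $G^*$, the set $L_x$ lies within the component of $x$.

Suppose that $\sigma^*(L)=\sigma^*(L')=1$ and that some clause of $G^*$ meets both $L$ and $L'$. Then the middle term of \eqref{eq:sub}, taken in $G^*$, is at least $1$, whether or not $L\cap L'$ is empty. Hence $\sigma^*(L\cup L')=1$.

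Now list the variables of $G^*$ as $x_1,\ldots,x_s$, one component after another, so that each variable except the first of its component shares a clause of $G^*$ with an earlier one. Put $Y_j=T\cup A_{x_1}\cup\cdots\cup A_{x_j}$. By the previous paragraph and induction, the part of $Y_j$ in any component is empty or has $\sigma^*=1$. So $\sigma(Y_j)$ is the number of components met by $Y_j$, which proves (b). The case $j=s$ proves (a) for the components that contain a variable. Every other component is a single clause.
\end{proof}

\section{Branching and Reduction to Bounded Deficiency}
\label{sec:branch}

Throughout this section $\Phi$ is variable-matched and $k\ge1$. We first show that the existential player needs to react to at most $k$ universal moves in any play, and never needs to give up the matching.

A \emph{position} $p$ is obtained by treating an initial segment of the prefix. Each existential variable of the segment receives a value. Each universal variable either receives a value or is \emph{erased}, which makes both of its literals false. Let $\val(p)$ be the total number of satisfied clauses when the game is continued optimally from $p$. Let $U_p$ be the set of universal variables that have received a value. Define a bipartite graph $B_p$ between $X\cup U_p$ and $F$ by joining $v$ to $c$ if $c$ contains a literal of $v$ that is not false in $p$. We call $p$ \emph{matched} if $B_p$ has a matching saturating $X\cup U_p$.

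Let $v$ be the first variable not treated in $p$. For a literal $\ell$ of $v$, let $p_\ell$ be the position obtained by making $\ell$ true. If $v$ is universal, let $p_*$ be the position obtained by erasing $v$.

\begin{lemma}\label{lem:move}
Suppose that $p$ is matched and $p_\ell$ is not. Then $\val(p_\ell)\le\val(p_{\bar\ell})$. If $v$ is universal, then also $\val(p_*)=\val(p_\ell)=\val(p)$.
\end{lemma}
\begin{proof}
All variables other than $v$ have the same neighbors in $B_{p_\ell}$ as in $B_p$, so they can be saturated. Thus Hall's condition fails in $B_{p_\ell}$ for a set $S\cup\{v\}$ with $v\notin S$. Let $K$ be the neighborhood of $S$ in $B_p$, and let $P$ be the set of clauses containing $\ell$. Then $|K\cup P|\le|S|\le|K|$. So $P\subseteq K$, and $B_p$ has a perfect matching between $S$ and $K$.

The variables of $S$ that have a value already satisfy their partners. The others are existential and occur only in clauses of $K$. Setting them according to the matching satisfies the rest of $K$. As in Lemma \ref{lem:aut}, the value of each successor of $p$ is therefore $|K|$ plus its value in the game in which only the clauses outside $K$ count. The literal $\ell$ occurs in none of those clauses. So in that game making $\ell$ true has the same effect as making both literals of $v$ false, and making $\bar\ell$ true gives at least the same value. For universal $v$ it remains to note that $\val(p)=\min\{\val(p_\ell),\val(p_{\bar\ell})\}$.
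\end{proof}

\begin{definition}\label{def:plan}
A \emph{$k$-plan} for $\Phi$ is a rooted tree of depth at most $k$ with the following data. Each inner node is labeled by a universal variable and has two children, one for each value. The labels along any path from the root are distinct and follow the order of the prefix. Each leaf $\omega$ carries an assignment $\tau_\omega$ to $X$, a matching $M_\omega$ saturating $X$, and a set $E_\omega$ of $k$ clauses outside $M_\omega(X)$, such that:
\begin{description}
\item[(P1)] $\tau_\omega$ sets every variable according to $M_\omega$;
\item[(P2)] every clause of $E_\omega$ contains a literal, called its \emph{witness}, that is made true by $\tau_\omega$ or by the values on the path to $\omega$;
\item[(P3)] if the last common ancestor of two leaves $\omega$ and $\omega'$ is labeled $u$, then $\tau_\omega$ and $\tau_{\omega'}$ agree on all existential variables that precede $u$.
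\end{description}
\end{definition}

\begin{lemma}\label{lem:plan}
We have $\val(\Phi)\ge|X|+k$ if and only if $\Phi$ has a $k$-plan.
\end{lemma}
\begin{proof}
Given a plan, the existential player keeps a pointer, initially at the root. When the variable labeling the current node receives its value, the pointer moves to the corresponding child. Whenever a variable $x\in X$ is to be set, $x$ precedes all labels at or below the current node. By (P3), all leaves below that node agree on $x$, and the player uses their common value. The play ends at a leaf $\omega$ with $X$ set by $\tau_\omega$, so all clauses of $M_\omega(X)\cup E_\omega$ are satisfied.

Conversely, let $\val(\Phi)\ge|X|+k$. We go through the prefix, keeping a matched position $p$ with $\val(p)\ge|X|+k$. The empty position is such a position. Let $v$ be the next variable.

If $v$ is existential, then setting it according to a matching of $B_p$ that saturates $X\cup U_p$ gives a matched position. If both values of $v$ give matched positions, we take the better one. If only one does, then it is optimal by Lemma \ref{lem:move}, and we take it.

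If $v$ is universal and both values give matched positions, we create an inner node labeled $v$ and continue from both. Neither has a smaller value than $p$. Otherwise we erase $v$. This leaves $B_p$ unchanged, and it leaves the value unchanged by Lemma \ref{lem:move}.

We stop and create a leaf $\omega$ when $|U_p|=k$ or when all variables have been treated. Take a matching of $B_p$ saturating $X\cup U_p$, and let $M_\omega$ be its restriction to $X$. Obtain $\tau_\omega$ from $p$ by setting the untreated existential variables according to $M_\omega$. If $|U_p|=k$, let $E_\omega$ consist of the partners of $U_p$. Otherwise $p$ satisfies at least $|X|+k$ clauses, and we let $E_\omega$ consist of $k$ of them outside $M_\omega(X)$. Properties (P1) and (P2) are clear. Property (P3) holds because two leaves come from the same position up to the variable at which their paths separate.
\end{proof}

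The deficiency of $\Phi$ may be much larger than $k$, but most of it is of no use. Suppose that Rule \ref{rule:double} stops after $h<k$ doublings. Let $H$ be the set of the $h$ deleted variables, $C_H$ the set of the $2h$ deleted clauses, and $G$ the remaining formula. Let $T$ and $G^*$ be as in Lemma \ref{lem:blocks}. We call the components of $G^*$ \emph{blocks}, and write $L_i$ and $C_i$ for the variables and the clauses of the $i$th block. Then $|C_i|=|L_i|+1$. Any matching of $G$ that saturates $V(G)$ matches $T$ onto $N_G(T)$, and hence matches each $L_i$ into $C_i$.

\begin{brule}\label{rule:blocks}
For every set of at most $5k2^k$ blocks, create an instance $(\Phi',\alpha')$ as follows. Delete from $\Phi$ the variables and the clauses of all other blocks, and decrease $\alpha$ by the number of deleted variables.
\end{brule}

\begin{lemma}\label{lem:branch}
Each formula $\Phi'$ created by Branching Rule \ref{rule:blocks} is variable-matched and has deficiency at most $6k2^k$, and each instance $(\Phi',\alpha')$ has parameter $k$. Moreover, $(\Phi,\alpha)$ is a {\sc Yes}-instance if and only if one of these instances is.
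\end{lemma}
\begin{proof}
Match each variable of $H$ to one of its two clauses in $C_H$, match $T$ onto $N_G(T)$, and match each remaining $L_i$ into $C_i$. So $\Phi'$ is variable-matched, the parameter is still $k$, and the deficiency is $h$ plus the number of remaining blocks.

A strategy for $\Phi'$ extends to $\Phi$ by setting each deleted $L_i$ according to a matching into $C_i$. So if $(\Phi',\alpha')$ is a {\sc Yes}-instance, then so is $(\Phi,\alpha)$.

Conversely, take a $k$-plan for $\Phi$ and fix its witnesses. Say that a leaf $\omega$ \emph{uses} a block if the block contains exactly one end of an edge of $M_\omega$, or a clause of $E_\omega$, or the variable of a witness for $E_\omega$. The only existential variables outside $L_i$ that occur in $C_i$ are those of $H$. So at most $h$ edges of $M_\omega$ join a clause of a block to a variable outside that block. The only clauses outside $C_i$ in which $L_i$ occurs are those of $N_G(T)\cup C_H$. There are $|T|+2h$ such clauses, and $M_\omega$ matches $T$ into them. So at most $2h$ edges of $M_\omega$ join a variable of a block to a clause outside that block. Hence $\omega$ uses at most $3h+2k\le5k$ blocks.

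There are at most $2^k$ leaves. Let $\Phi'$ keep exactly the blocks used by some leaf. The plan restricts to a $k$-plan for $\Phi'$, and Lemma \ref{lem:plan} completes the proof.
\end{proof}

\section{An Algorithm for Bounded Deficiency}
\label{sec:alg}

The first two subsections concern unquantified formulas only.

\subsection{Balanced Separators}

\begin{lemma}\label{lem:sep}
Let $d\ge1$, let $G$ be a variable-matched CNF formula with $\sigma(V(G))\le d$, and let $W\subseteq V(G)$ with $|W|=6d+2$. In time $2^{O(d)}$ times a polynomial in the size of $G$, we can find either an autarky of $G$ or a set $B\subseteq V(G)$ such that
\[
\sigma(B)\le2d\qquad\text{and}\qquad 2d+1\le|B\cap W|\le4d+1 .
\]
\end{lemma}
\begin{proof}
Call a set of variables \emph{small} if it has at most $2d$ elements in $W$, and \emph{large} if it has at least $4d+2$. We can search for $B$ by minimizing $\sigma$ once for each possible intersection with $W$. Suppose that the search fails. Then every set of surplus at most $2d$ is small or large. We will find an autarky.

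For a set $D$ of clauses put $\sigma_D(A)=|N(A)\setminus D|-|A|$. For $S\subseteq V(G)$, let $G_{S,D}$ be the formula obtained from the clauses of $N(S)\setminus D$ by deleting all variables outside $S$. Its surplus function is $\sigma_D$.

\medskip
\noindent{\bf Claim.} \emph{Let $0\le z\le d$, let $D$ be a set of at most $2(d-z)$ clauses, and let $S$ be a large set. Suppose that
\begin{description}
\item[(i)] $\sigma_D(A)\ge0$ for every $A\subseteq S$, and
\item[(ii)] $\sigma_D(A)\ge z$ for every large $A\subseteq S$, with equality for $A=S$.
\end{description}
Then $G_{S,D}$ is satisfiable.}
\medskip

The Claim suffices. Indeed, let $S$ be a large set of minimum surplus $z$. Then $z\le d$, because $V(G)$ is large. The Claim applies with $D=\emptyset$, and a satisfying assignment of $G_{S,\emptyset}$ is an autarky of $G$.

We prove the Claim by induction on $z$. If $z=0$, then $G_{S,D}$ has a perfect matching and is satisfiable. Let $z\ge1$. If $\sigma_D(A)\le z+1$, then $\sigma(A)\le z+1+2(d-z)\le2d$. Therefore
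\begin{equation}\label{eq:dich}
\text{every set $A$ with $\sigma_D(A)\le z+1$ is small or large.}
\end{equation}

Let $S'\subseteq S$ be an inclusion-minimal large set with $\sigma_D(S')=z$. For every $A\subseteq S\setminus S'$ the set $A\cup S'$ is large, so by (ii),
\[
|N(A)\setminus(N(S')\cup D)|-|A|=\sigma_D(A\cup S')-\sigma_D(S')\ge0,
\]
with equality for $A=S\setminus S'$. Hence $S\setminus S'$ has a perfect matching to the clauses of $G_{S,D}$ outside $N(S')$. It is thus enough to satisfy $G_{S',D}$, and we may assume that $S=S'$. Now
\begin{equation}\label{eq:min}
\text{every large proper subset $A$ of $S$ has $\sigma_D(A)\ge z+1$.}
\end{equation}

\noindent{\bf Case 1: $G_{S,D}$ has a doubling $(x,c,c')$.} Put $S_1=S\setminus\{x\}$ and $D_1=D\cup\{c,c'\}$. We have $\sigma_D(S_1)\le z+1$, and $S_1$ is not small. By \eqref{eq:dich} it is large, and by \eqref{eq:min} we get $\sigma_D(S_1)=z+1$. This means that $N(S_1)\setminus D=N(S)\setminus D$. So $G_{S_1,D_1}$ is exactly the formula obtained from $G_{S,D}$ by deleting $x$, $c$ and $c'$, and $\sigma_{D_1}(S_1)=z-1$. This formula is variable-matched by the definition of a doubling. By \eqref{eq:min}, every large $A\subseteq S_1$ has $\sigma_{D_1}(A)\ge\sigma_D(A)-2\ge z-1$. The induction hypothesis therefore applies to $z-1$, $D_1$ and $S_1$. We satisfy $G_{S_1,D_1}$ with the variables of $S_1$, and we satisfy $c$ and $c'$ with $x$.

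\medskip
\noindent{\bf Case 2: $G_{S,D}$ has no doubling.} We show that this is impossible. Take the chain $Y_0\subseteq\cdots\subseteq Y_s=S$ given by Lemma \ref{lem:blocks}(b) for $G_{S,D}$. All sets appearing in that statement have $\sigma_D\le z$, so \eqref{eq:dich} applies to them. The set $Y_0$ has $\sigma_D(Y_0)=0<z$, so it is not large by (ii), and hence it is small. Suppose that $Y_{j-1}$ is small and $Y_j=Y_{j-1}\cup\{x\}\cup A\cup A'$. The sets $A$ and $A'$ are proper subsets of $S$, so they are not large by \eqref{eq:min}, and hence they are small. Then $\{x\}\cup A\cup A'$ has at most $4d+1$ elements in $W$, so it is small too. Then $Y_j$ has at most $4d$ elements in $W$, so it is small. By induction $S$ is small, a contradiction.

\medskip
This proves the Claim. The proof is constructive and has at most $d$ rounds. In each round we find $S'$ by computing the smallest minimizer of $\sigma_D$ for each possible large intersection with $W$, and keeping a smallest one among those of value $z$. Everything else takes polynomial time.
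\end{proof}

\subsection{Decomposition}

A \emph{decomposition} of a nonempty set $V$ is a rooted binary tree whose nodes are nonempty subsets of $V$. The root is $V$, the leaves are singletons, and every other node is the disjoint union of its two children.

\begin{theorem}\label{thm:dec}
Let $G$ be a variable-matched CNF formula with $V(G)\neq\emptyset$ and with $|V(G)|+d$ clauses, where $d\ge1$. In time $2^{O(d)}$ times a polynomial in the size of $G$, we can find either an autarky of $G$ or a decomposition of $V(G)$ in which every inner node is given as $A\setminus A'$ with $A'\subseteq A$ and $\sigma(A),\sigma(A')\le7d+2$.
\end{theorem}
\begin{proof}
Fix a matching $M$ saturating $V(G)$. For $A\subseteq V(G)$, let $\partial A$ be the set of variables outside $A$ whose partners lie in $N(A)$. The set $N(A)\setminus M(A)$ consists of the partners of $\partial A$ and at most $d$ unmatched clauses. Hence
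\begin{equation}\label{eq:bd}
|\partial A|\le\sigma(A)\le|\partial A|+d .
\end{equation}
The definition of $\partial$ gives, for all sets $A$ and $B$ and every variable $x$,
\[
\partial(A\cap B)\subseteq(\partial A\cap B)\cup\partial B,\qquad
\partial(A\cup B)\subseteq(\partial A\setminus B)\cup\partial B,\qquad
\partial(A\setminus\{x\})\subseteq\partial A\cup\{x\}.
\]

Say that a set $Z$ of variables \emph{guards} $S$ if $S=A\setminus A'$ for some $A'\subseteq A$ with $\partial A\cup\partial A'\subseteq Z$. In that case, for every $B$ and every $x\in S$:
\begin{itemize}
\item $(Z\cap B)\cup\partial B$ guards $S\cap B=(A\cap B)\setminus(A'\cap B)$;
\item $(Z\setminus B)\cup\partial B$ guards $S\setminus B=(A\cup B)\setminus(A'\cup B)$;
\item $Z\cup\{x\}$ guards $S\setminus\{x\}=(A\setminus\{x\})\setminus A'$.
\end{itemize}

We build the tree from the root. With each node $S$ that is not a singleton we keep a guard $Z$ of size at most $6d+2$, together with the sets $A$ and $A'$. The root $V(G)\setminus\emptyset$ is guarded by $\emptyset$.

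If $|Z|\le6d+1$, we choose any $x\in S$ and give $S$ the children $\{x\}$ and $S\setminus\{x\}$. If $|Z|=6d+2$, we apply Lemma \ref{lem:sep} with $W=Z$. If it returns an autarky, we stop. Otherwise it returns a set $B$ with $|\partial B|\le2d$, $|Z\cap B|\le4d+1$ and $|Z\setminus B|\le4d+1$. So both $S\cap B$ and $S\setminus B$ have guards of size at most $6d+1$. If both sets are nonempty, they become the children of $S$. If not, one of them equals $S$, and we proceed with the smaller guard as in the first case.

Lemma \ref{lem:sep} is called at most once for each of the $|V(G)|-1$ inner nodes. The bound on the surpluses follows from \eqref{eq:bd}.
\end{proof}

The point of this decomposition is the following. Let $S=A\setminus A'$ be an inner node, and let $M$ be \emph{any} matching saturating $V(G)$. Then $M(A)$ consists of all but $\sigma(A)$ clauses of $N(A)$, and likewise for $A'$. Since $M(S)=M(A)\setminus M(A')$, the set $M(S)$ belongs to the family
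\[
{\cal K}(S)=\bigl\{(N(A)\setminus R)\setminus(N(A')\setminus R')\ :\ R\subseteq N(A),\ R'\subseteq N(A'),\ |R|=\sigma(A),\ |R'|=\sigma(A')\bigr\}.
\]
If $G$ has $m$ clauses, this family has at most $m^{14d+4}$ members.

\subsection{Dynamic Programming}

\begin{theorem}\label{thm:bounded}
Instances of \nkq{} with $k\ge1$ and $\delta^*(\Phi)\le d$, where $d\ge1$, can be solved in time $(n+m)^{O(d2^k)}$.
\end{theorem}
\begin{proof}
Apply Rule \ref{rule:aut} until $\Phi$ is variable-matched, and update $k$ and $d=\delta^*(\Phi)$. Answer {\sc Yes} if $k\le0$ and {\sc No} if $k>d$. Otherwise, if $X\ne\emptyset$, apply Theorem \ref{thm:dec} to $F_\exists$. If it returns an autarky, apply Rule \ref{rule:aut} and start again. Each restart removes a variable, and by Lemma \ref{lem:aut} neither $k$ nor $d$ increases. So we may assume that $1\le k\le d$ and that either $X$ is empty or we have a decomposition of $X$ as in Theorem \ref{thm:dec}. By Lemma \ref{lem:plan}, it remains to decide whether $\Phi$ has a $k$-plan.

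We try every labeled tree as in Definition \ref{def:plan}, every choice of the sets $E_\omega$, and every choice of their witnesses in which the universal witnesses are true on the path to their leaf. There are $(n+m)^{O(k2^k)}$ possibilities. If $X$ is empty, each possibility is already a plan. Otherwise fix one, and let $\Omega$ be its set of leaves, so that $|\Omega|\le2^k$.

An \emph{option} for $x\in X$ consists of a value $b_\omega$ and a clause $c_\omega\notin E_\omega$ for each $\omega\in\Omega$, subject to three conditions:
\begin{itemize}
\item setting $x$ to $b_\omega$ satisfies $c_\omega$;
\item setting $x$ to $b_\omega$ makes true every witness for $E_\omega$ that is a literal of $x$;
\item $b_\omega=b_{\omega'}$ whenever $x$ precedes the label of the last common ancestor of two leaves $\omega$ and $\omega'$.
\end{itemize}
Our guesses extend to a plan if and only if we can choose an option for every variable so that, for each $\omega$, the chosen clauses $c_\omega$ are pairwise distinct.

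For each node $S$ of the decomposition we compute a table of tuples $(K_\omega)_{\omega\in\Omega}$ of clause sets. The table of a singleton $\{x\}$ contains $(\{c_\omega\})_\omega$ for every option of $x$. Let $S$ have children $S_1$ and $S_2$. For every tuple $(K^1_\omega)_\omega$ in the table of $S_1$ and every tuple $(K^2_\omega)_\omega$ in the table of $S_2$, we put $(K^1_\omega\cup K^2_\omega)_\omega$ into the table of $S$ provided that
\[
K^1_\omega\cap K^2_\omega=\emptyset\quad\text{and}\quad K^1_\omega\cup K^2_\omega\in{\cal K}(S)\qquad\text{for all }\omega\in\Omega .
\]

By induction, every tuple in the table of $S$ arises from options for the variables of $S$ whose clauses $c_\omega$ are pairwise distinct and form $K_\omega$, for each $\omega$. So if the table of the root is nonempty, there is a plan. Conversely, suppose that a plan extends our guesses. Each of its matchings saturates $X$, so $M_\omega(S)\in{\cal K}(S)$ for every inner node $S$. By induction, $(M_\omega(S))_\omega$ lies in the table of every node $S$, and in particular the table of the root is nonempty.

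A variable has at most $(2m)^{2^k}$ options, and a table has at most $m^{(14d+4)2^k}$ entries. As $k\le d$, the total time is $(n+m)^{O(d2^k)}$.
\end{proof}

\section{Complete Algorithm, Correctness and Analysis}
\label{sec:complete}

Given $(\Phi,\alpha)$, we apply Rule \ref{rule:aut} until $\Phi$ is variable-matched, and we answer {\sc Yes} if now $k\le0$. Next we apply Rule \ref{rule:double}. If it does not answer, we apply Branching Rule \ref{rule:blocks} and solve each resulting instance by Theorem \ref{thm:bounded}. We answer {\sc Yes} if one of them is a {\sc Yes}-instance, and {\sc No} otherwise.

Correctness follows from Lemmas \ref{lem:aut} and \ref{lem:branch} and the validity of Rule \ref{rule:double}. The two reduction rules and the computation of the blocks take polynomial time. There are at most $m$ blocks, so the branching creates at most $(m+1)^{5k2^k}$ instances. Each has parameter $k$ and deficiency at most $6k2^k$, and is solved in time $(n+m)^{O(k4^k)}$. We have proved our main result.

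\begin{theorem}\label{thm:main}
For $k\ge1$, \nkq{} can be solved in time $(n+m)^{O(k4^k)}$.
\end{theorem}

The problems of Kleine B\"uning and Zhao do not need the branching step, which gives a better exponent.

\begin{theorem}\label{thm:def}
Let $k\ge1$. In time $(n+m)^{O(k2^k)}$ we can decide whether a quantified formula with $\delta^*(\Phi)\le k$ is true, and whether a quantified formula with $\delta(\Phi)\le k$ is minimal false.
\end{theorem}
\begin{proof}
The first statement is Theorem \ref{thm:bounded} with $\alpha=m$; if $\delta^*(\Phi)=0$, then $\Phi$ is true. For the second, drop the variables that do not occur in $F$. If $\Phi$ is not variable-matched, then by Lemma \ref{lem:aut} we can delete a nonempty set of clauses without changing its truth value, so $\Phi$ is not minimal false. Otherwise $\delta^*(\Phi)=\delta(\Phi)\le k$. Deleting a clause does not increase $\delta^*$, so $m+1$ applications of the first statement suffice.
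\end{proof}

If all universal variables come first, Lemma \ref{lem:move} gives more.

\begin{proposition}\label{prop:ae}
For formulas with prefix $\forall\exists$, \nkq{} can be solved in time $2^{O(k)}(n+m)^{O(1)}$.
\end{proposition}
\begin{proof}
Make $\Phi$ variable-matched, and treat the universal variables as in the proof of Lemma \ref{lem:plan}, stopping when $|U_p|=k$ or when all of them have been treated. This gives at most $2^k$ matched positions. By Lemma \ref{lem:move}, $\val(\Phi)$ is the minimum of their values. A matched position with $|U_p|=k$ has value at least $|X|+k=\alpha$. Consider any other of these positions, and suppose that it satisfies $s$ clauses. The remaining clauses form a CNF formula over $X$ with matching number at least $|X|-s$, and we must decide whether $\alpha-s$ of them can be satisfied. This is an instance of $(\nu(F)+k)$-\textsc{SAT} with parameter at most $k$, which the algorithm of \cite{CGJRSY} solves in time $2^{O(k)}(n+m)^{O(1)}$.
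\end{proof}

\section{Hardness of Fixed-Parameter Evaluation}
\label{sec:hard}

We now show that one more quantifier block rules out fixed-parameter tractability. We use the following result.

\begin{theorem}[Slivkins \cite{Sli10}]\label{thm:sli}
Given an acyclic digraph and pairs of vertices $(s_1,r_1),\ldots,(s_t,r_t)$, it is W[1]-hard, with parameter $t$, to decide whether there are pairwise arc-disjoint paths from $s_i$ to $r_i$ for $i=1,\ldots,t$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For formulas with prefix $\exists\forall\exists$, deciding truth is W[1]-hard with parameter $\delta^*$, and the complement of deciding minimal falsity is W[1]-hard with parameter $\delta$. In particular, \nkq{} is W[1]-hard.
\end{theorem}
\begin{proof}
Take an instance as in Theorem \ref{thm:sli}, with $t\ge2$. For each $i$, add a new pendant arc entering $s_i$ and a new pendant arc leaving $r_i$, and pass to the line digraph. This gives an equivalent instance asking for vertex-disjoint paths in an acyclic digraph. In it the $2t$ terminals are distinct, the \emph{sources} $s_i$ have in-degree $0$, and the \emph{targets} $r_i$ have out-degree $0$. We may assume that each $r_i$ is reachable from $s_i$. Indices are taken modulo $t$. Add an arc from $s_{i+1}$ to $r_i$ for every $i$; no path of a solution can use it. Finally, delete every vertex that lies on no path from a source to a target.

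The prefix of $\Phi$ has three blocks. The first is existential. It contains $b_1,\ldots,b_t$ and, for each vertex $v$ of out-degree $q\ge1$, variables $x_{v,1},\ldots,x_{v,q-1}$. The second is universal and contains $u_1,\ldots,u_t$. The third is existential and contains a variable $y_v$ for each vertex $v$. If $v$ has out-neighbors $w_1,\ldots,w_q$, we introduce the \emph{arc clauses}
\[
(\bar x_{v,j-1}\vee x_{v,j}\vee\bar y_v\vee y_{w_j}),\qquad j=1,\ldots,q,
\]
where the literals $\bar x_{v,0}$ and $x_{v,q}$ are omitted. For each $i$ we introduce a \emph{source clause}, a \emph{target clause} and a \emph{link clause}:
\[
(\bar u_i\vee b_i\vee y_{s_i}),\qquad(\bar y_{r_i}\vee u_i),\qquad(\bar y_{r_i}\vee\bar b_{i+1}).
\]
The \emph{final clause} is $(\bar b_1\vee\cdots\vee\bar b_t)$.

Match $x_{v,j}$ to the $j$th arc clause of $v$, and $y_v$ to the last arc clause of $v$ or to its target clause. Match $b_i$ to the $i$th source clause. This saturates all existential variables and misses only the link clauses and the final clause. So $\delta(\Phi)=\delta^*(\Phi)=t+1$.

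An assignment to the variables $x_{v,j}$ \emph{selects} an arc if these variables do not satisfy its clause. Every assignment selects at least one arc out of each vertex other than the targets. Conversely, if we prescribe one outgoing arc at each such vertex, then some assignment selects exactly those arcs.

Suppose that the disjoint paths exist. The existential player makes every $b_i$ false and selects one arc out of each vertex other than the targets, including all arcs of the paths. After the universal move, the player makes $y_v$ true exactly on those paths whose $u_i$ is true. All clauses are satisfied, so $\Phi$ is true.

Suppose that $\Phi$ is true. Fix a winning assignment to the first block, and keep one selected arc out of each vertex other than the targets. By the final clause, some $b_i$ is false. Consider any such $i$, and let the universal player make $u_i$ true and all other $u_j$ false. A winning reply makes $y_{s_i}$ true. By the arc clauses, it makes $y_v$ true along the whole path of kept arcs from $s_i$, which ends in a target. By the target clauses, this target is $r_i$. By the link clause, $b_{i+1}$ is false. Repeating the argument, we see that for every $i$ the kept arcs lead from $s_i$ to $r_i$. These paths are disjoint, since two paths of kept arcs that meet have the same end.

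It remains to show that deleting any clause makes $\Phi$ true, for then $\Phi$ is minimal false exactly when the paths do not exist. In each case below, all $b_j$ are true and all $y_v$ are false unless stated otherwise, and one arc is selected out of each vertex other than the targets.
\begin{itemize}
\item If the final clause is deleted, nothing more is needed.
\item If the $i$th source clause is deleted, make $b_i$ false.
\item If the clause of an arc $vw$ is deleted, take a path from some $s_i$ to $v$. Select its arcs and $vw$, make $b_i$ false, and make $y$ true along the path.
\item If the $i$th link clause is deleted, take a path from $s_i$ to $r_i$. Select its arcs, make $b_i$ false, and give $y$ the value of $u_i$ along the path.
\item If the $i$th target clause is deleted, select the arc from $s_{i+1}$ to $r_i$, make $b_{i+1}$ false, and make $y_{s_{i+1}}$ and $y_{r_i}$ true.
\end{itemize}
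In each case all remaining clauses are satisfied, whatever the universal player does.
\end{proof}

\section{Conclusion}
\label{sec:concl}

For every fixed $k$, we can decide in polynomial time whether the existential player can exceed the matching bound by $k$. In particular, truth and minimal falsity of quantified formulas are polynomial when the maximum deficiency and the deficiency, respectively, are bounded.

For these two problems our results also locate the border of fixed-parameter tractability. Deleting an innermost block of universal variables changes neither the truth value nor the deficiency. So by Proposition \ref{prop:ae} and the proof of Theorem \ref{thm:def}, both problems are fixed-parameter tractable if no universal variable lies between two existential ones in the prefix. By Theorem \ref{thm:hard}, for prefix $\exists\forall\exists$ they are not, unless FPT $=$ W[1].

Two questions remain. The exponent in our running times is exponential in $k$ because a plan may have $2^k$ leaves, whereas the hardness proof uses only about $k$ universal moves. Can the exponent be made polynomial in $k$? Also, Theorem \ref{thm:dec} does not depend on the prefix, but Lemma \ref{lem:plan} uses its linear order. Are dependency quantified formulas of bounded maximum deficiency decidable in polynomial time?

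\end{document}
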